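# Sharp Rates in the Functional Central Limit Theorem for Sequential $U$-Processes with Size-Dependent Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how closely a sequential $U$-process can be coupled with a Gaussian process in the uniform norm. The kernel is symmetric and square-integrable, has arbitrary order, and may depend on the sample size. For every degenerate kernel we determine the quadratic Wasserstein distance between the two processes, up to a logarithmic factor. It is the sum of three explicit terms, which correspond to the largest jump, the third cumulant and the fourth cumulant. This gives a two-sided quantitative form of the functional de Jong theorem for symmetric $U$-statistics. For kernels that are not degenerate we prove upper and lower bounds that agree, up to logarithms, whenever the largest jump dominates the contraction norms. These results answer a question of Döbler, Kasprzak and Peccati. The proofs combine exchangeable pairs, transport along a heat flow, and a filtering identity. We give applications to subgraph counts in random geometric graphs and to quadratic statistics.

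## 1. Introduction

### 1.1. Overview

Let $X_1,X_2,\dots$ be i.i.d. random variables, and let $\psi$ be a symmetric kernel of order $p$, which may depend on the sample size $n$. Evaluating the associated $U$-statistic on the first $\lfloor nt\rfloor$ observations, then centering and normalizing, gives the **sequential $U$-process** $W=\{W(t):t\in[0,1]\}$. Döbler, Kasprzak and Peccati [9] found conditions on the contractions of $\psi$ under which $W$ converges to a Gaussian process
$$
Z(t)=\sum_{k=1}^p\alpha_k\,t^{p-k}B_k(t^k),\tag{1.1}
$$
where $B_1,\dots,B_p$ are independent Brownian motions. Their theorem is a functional counterpart of the central limit theorems of de Jong [7] and of [11]. They left the rate of convergence as an open problem, and raised it again in [10].

We measure the rate by the **Wasserstein distance for the uniform norm**,
$$
\mathcal W(W,Z):=\inf\Big(\mathbb E\sup_{t\in[0,1]}|W(t)-Z(t)|^2\Big)^{1/2},
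$$
where the infimum runs over all couplings. Section 2.2 attaches three numbers to $\psi$: a Lindeberg scale $\lambda$, a contraction norm $\delta$ and a cubic contraction $\kappa$. Our main result, Theorem 3.2, states that for **every** degenerate kernel and every $n$,
$$
c\,\varepsilon\ \le\ \mathcal W(W,Z)\ \le\ C\,\varepsilon\log^C(2+1/\varepsilon),\qquad \varepsilon=\lambda+|\kappa|+\delta^2,\tag{1.2}
$$
with constants that depend only on $p$. For general kernels, Theorem 3.1 gives the upper bound with $\varepsilon=\lambda+\delta$ and the lower bound $c\lambda$. No moment beyond the second is assumed.

The square on $\delta$ in (1.2) is the most delicate point. The Berry–Esseen bounds of [11] for the single variable $W(1)$ are linear in $\delta$. When $\lambda$ and $\kappa$ are small, (1.2) shows that the whole path is much closer to Gaussian than those bounds guarantee for its endpoint.

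Three lines of earlier work are closest to ours.

- Barbour's functional version of Stein's method [2] was applied to weighted degenerate $U$-processes by Döbler and Kasprzak [8]. It controls smooth functionals of the path. Barbour, Ross and Zheng [3] convert such bounds into bounds for the uniform norm, but lose a power of $n$ even in Donsker's theorem.
- For $p=1$, optimal couplings go back to Komlós, Major and Tusnády [15], and Chatterjee [6] treated the simple random walk by Stein's method. Such couplings extend to $U$-statistics with a dominant linear part; see Li, Cai and Hu [18] for a recent result and references. This route is not available for degenerate kernels.
- For a single random variable in a Gaussian Wiener chaos, the third and fourth cumulants give the exact rate of normal approximation. This is due to Biermé, Bonami, Nourdin and Peccati [4] for smooth test functions, and to Nourdin and Peccati [21] for total variation. Estimate (1.2) is an analogue for paths of $U$-statistics.

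Our proof expands $W$ in a dyadic basis adapted to its reverse martingale structure. We then move the coefficients to independent Gaussian variables along a heat flow. Bounding a transport cost along such a flow is an idea of Otto and Villani [23]. It was combined with Stein kernels in [17], and with exchangeable pairs by Bonis [5] and by Fang and Koike [13].

We add two ingredients. First, our exchangeable pairs permute the sample, so that a change at an early time leaves the later path untouched. Second, a filtering identity, familiar from Eldan's stochastic localization [12], shows that a noisy observation of the path reveals very little about the error in Stein's identity. This step replaces $\delta$ by $|\kappa|+\delta^2$.

We do not determine the best power of the logarithm. For non-degenerate kernels with $\delta$ much larger than $\lambda$, the exact order also remains open.

### 1.2. Notation

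We write $[m]=\{1,\dots,m\}$ and $X_J=(X_j)_{j\in J}$. The operator $\mathbb E_J$ integrates out $X_J$, and $\partial_J=\prod_{j\in J}(\mathrm{Id}-\mathbb E_j)$. Euclidean norms of vectors and tensors are written $|\cdot|$, and $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$.

Outside Section 4, the letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are of the same kind.

### 1.3. Plan

Section 2 defines the processes and the quantities $\lambda,\delta,\kappa$. Section 3 states the main results, and Section 4 applies them. The main results are proved in Section 5.

## 2. General setup

### 2.1. Symmetric $U$-statistics and $U$-processes

Let the $X_i$ have law $\mu$ on a measurable space $E$. Fix $n\ge p\ge1$ and a symmetric kernel $\psi\in L^2(\mu^p)$. Set
$$
U_m=\sum_{J\subset[m],\,|J|=p}\psi(X_J),\qquad W_m=\frac{U_m-\mathbb EU_m}{\sigma_n},\qquad W(t)=W_{\lfloor nt\rfloor},
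$$
where we assume $\sigma_n^2:=\operatorname{Var}U_n>0$.

A kernel is **degenerate** if its $\mu$-integral in any one variable vanishes. We write $\Pi$ for the orthogonal projection onto degenerate kernels, which applies $\mathrm{Id}-\int d\mu$ in each variable. The normalized **Hoeffding kernels** are
$$
f_k=\Pi\tilde f_k,\qquad \tilde f_k(x)=\sigma_n^{-1}\binom{n-k}{p-k}\int\psi(x,y)\,\mu^{p-k}(dy),\qquad x\in E^k,\quad 1\le k\le p .
$$
The Hoeffding decomposition of $W_m$ is
$$
W_m=\sum_{k=1}^pc_k(m)M_k(m),\qquad M_k(m)=\sum_{J\subset[m],\,|J|=k}f_k(X_J),\qquad c_k(m)=\frac{\binom{(m-k)_+}{p-k}}{\binom{n-k}{p-k}}.\tag{2.1}
$$
Each $M_k$ is a martingale. On $\{0,\dots,n\}$, each $c_k$ takes values in $[0,1]$ and has increments $O(1/n)$.

Put $\alpha_k=\|M_k(n)\|_2$, so that $\sum_k\alpha_k^2=1$, and define $Z$ by (1.1). If $\psi$ is degenerate, then only $f:=f_p$ is nonzero, and $Z(t)=B_p(t^p)$.

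### 2.2. Contractions and sections

Norms $\|\cdot\|$ and inner products of kernels always refer to powers of the measure
$$
\nu:=n\mu .
$$
Thus $\|f_k\|\asymp\alpha_k$. A **contraction** of two kernels identifies some variables of the first with as many variables of the second, and integrates them against $\nu$. By the Cauchy–Schwarz inequality, its norm is at most the product of the two norms. For symmetric kernels we write
$$
(g\otimes_rh)(x,y)=\int g(z,x)h(z,y)\,\nu^r(dz).
$$
Define
$$
\delta:=\max\big\{\|f_k\otimes_rf_l\|:\ 1\le r\le k\le l\le p,\ r<l\big\},\tag{2.2}
$$
with $\delta=0$ if $p=1$. For degenerate $\psi$, set $\kappa:=\langle f\otimes_{p/2}f,f\rangle$ if $p$ is even, and $\kappa:=0$ if $p$ is odd.

For a symmetric kernel $h$ on $E^k$ and $x\in E^r$, the **section norm** is $h^{[r]}(x):=\|h(x,\cdot)\|$. In particular $h^{[k]}=|h|$. The **Lindeberg scale** is
$$
\lambda:=\inf\Big\{a>0:\ \sum_{1\le r\le k\le p}\int\big(f_k^{[r]}\big)^2\,\mathbf 1\{f_k^{[r]}>a\}\,d\nu^r\le a^2\Big\}.\tag{2.3}
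$$
For any kernel $h$ on $E^k$, let
$$
\operatorname{sec}(h):=\max_{\emptyset\ne S\subset[k]}\operatorname*{ess\,sup}_{x_S}\|h(x_S,\cdot)\|.
$$
Integrating one variable against $\mu$ does not increase this quantity. Hence
$$
\operatorname{sec}(\Pi h)\le2^k\operatorname{sec}(h).\tag{2.4}
$$
Clearly $\lambda,\delta,|\kappa|\lesssim1$ and $\lambda\le\max_k\operatorname{sec}(f_k)$. Since $\|f_k\|^2=\int(f_k^{[1]})^2d\nu\le(n+1)a^2$ for every $a>\lambda$, we also have
$$
\lambda\gtrsim n^{-1/2}.\tag{2.5}
$$

## 3. Gaussian approximation of $U$-processes with symmetric kernels

**Theorem 3.1 (General kernels).** *For every symmetric $\psi\in L^2(\mu^p)$, with $\varepsilon=\lambda+\delta$,*
$$
c\,\lambda\le\mathcal W(W,Z)\le C\,\varepsilon\log^C(2+1/\varepsilon).
$$

The next statement is our main result.

**Theorem 3.2 (Exact rate for degenerate kernels).** *For every symmetric and degenerate $\psi\in L^2(\mu^p)$, with $\varepsilon=\lambda+|\kappa|+\delta^2$,*
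$$
c\,\varepsilon\le\mathcal W(W,Z)\le C\,\varepsilon\log^C(2+1/\varepsilon).
$$

Both upper bounds follow by truncation from a result that controls all moments.

**Theorem 3.3 (Bounded sections).** *Let $\varepsilon\ge\max_k\operatorname{sec}(f_k)$, and assume one of the following:*

- **(I)** $\delta\le\varepsilon$;
- **(II)** *$\psi$ is degenerate and $|\kappa|+\delta^2\le\varepsilon$.*

*Then there is a coupling of $W$ and $Z$ such that, for all $q\ge2$,*
$$
\Big\|\sup_{t\in[0,1]}|W(t)-Z(t)|\Big\|_q\le C\,q^C\,\varepsilon\log^C(2+1/\varepsilon).
$$

**Remark 3.4.**

(i) Let $\mathcal J=\|\max_{m\le n}|W_m-W_{m-1}|\|_2$ be the size of the largest jump. We prove below that $\lambda\lesssim\mathcal J\le2\mathcal W(W,Z)$. Theorems 3.1 and 3.2 therefore remain true with $\mathcal J$ in place of $\lambda$. The proof of Theorem 3.2 also explains why $\kappa$ and $\delta^2$ play the roles of the third and fourth cumulants.

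(ii) Markov's inequality gives $\lambda^4\le\sum_{k,r}\|(f_k^{[r]})^2\|^2$. Up to constants, these norms and those in (2.2) all occur in Condition (b') of [9, Theorem 3.4]. Theorem 3.1 thus turns that condition into an explicit rate. The tightness condition (c') of [9] is not needed.

(iii) Taking $q\asymp\log(2+1/\varepsilon)$ in Theorem 3.3 and applying Markov's inequality gives a bound of the same form for the Lévy–Prokhorov distance.

(iv) Some logarithmic factor is unavoidable. For $p=1$ and a fixed bounded kernel, $\varepsilon\asymp n^{-1/2}$. In that case the oscillation of $Z$ between the jump times of $W$ is already of order $(\log n/n)^{1/2}$.

## 4. Applications

### 4.1. Subgraph counting in random geometric graphs

Let $\mu$ have a bounded density on $\mathbb R^d$, and join two points when their distance is less than $\rho_n$. Fix a connected graph on $p\ge2$ vertices, and let $U_m$ count its induced copies among $X_1,\dots,X_m$. Put $D=n\rho_n^d$. In this subsection, constants may also depend on $d$, on $\mu$ and on the graph.

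**Corollary 4.1.** *The conclusion of Theorem 3.3 holds with $\varepsilon_n=(1\vee D)^{p-1}/\sigma_n$.*

*Proof.* We have
$$
|\tilde f_k(x)|\lesssim\sigma_n^{-1}D^{p-k}\,\mathbf 1\{\operatorname{diam}(x)\le p\rho_n\}.
$$
Hence $\tilde f_k^{[r]}\lesssim\sigma_n^{-1}D^{p-(k+r)/2}$, and (2.4) gives $\operatorname{sec}(f_k)\lesssim\varepsilon_n$.

For $1\le r<l$, view $\tilde f_l$ as an operator from $L^2(\nu^r)$ to $L^2(\nu^{l-r})$. By Schur's test its norm is $\lesssim\sigma_n^{-1}D^{p-l/2}\le\varepsilon_n$. The operator $f_l$ is obtained from it by composing with orthogonal projections, so it obeys the same bound. Thus $\delta\lesssim\varepsilon_n$, and case (I) applies. ∎

Suppose now, as in [9, Section 4.1], that $\rho_n\to0$, the density is almost everywhere continuous, and the graph is feasible.

- **Sparse and thermodynamic regimes.** Suppose $D$ is bounded and $\sigma_n\to\infty$. The unnormalized counting process then stays within $O(\log^C\sigma_n)$ of a Gaussian process. Since $U_n$ is integer-valued, $\mathcal W(W,Z)\gtrsim1/\sigma_n$. The rate is therefore optimal up to logarithms.
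- **Dense regime, non-uniform $\mu$.** If $D\to\infty$, then $\sigma_n^2\asymp nD^{2p-2}$ by [9, Proposition 4.1]. Thus $\varepsilon_n\asymp n^{-1/2}$, which is optimal up to logarithms by (2.5) and Theorem 3.1.
- **Dense regime, uniform $\mu$.** The same proposition gives $\sigma_n^2\gtrsim nD^{2p-3}$, so $\varepsilon_n\lesssim\rho_n^{d/2}\to0$. This removes the requirement in [9, Theorem 4.2] that $\rho_n^d$ decay polynomially faster than $n^{-1/2}$.

### 4.2. Two families of $U$-statistics of order 2

**(A) Pearson's statistic.** Let $\mu$ be uniform on $m$ cells, with $2\le m\le n^2$, and let $\psi(x,y)=m\mathbf 1\{x=y\}-1$. For $m\gg n$ this is the simplest of the diagonally dominant kernels studied in [24] and [9, Section 4.2].

We have $f^{[1]}\asymp n^{-1/2}$. The maximum of $|f|$ is of order $\sqrt m/n$. It is attained on the diagonal, which carries at least half of $\|f\|^2$. Hence $\lambda\asymp n^{-1/2}+\sqrt m/n$. On $L^2(\nu)$, the kernel $f$ has $m-1$ equal nonzero eigenvalues, of order $m^{-1/2}$. So $\kappa\asymp\delta\asymp m^{-1/2}$. By Theorem 3.2 the exact rate, up to logarithms, is
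$$
m^{-1/2}+\sqrt m/n .
$$
In particular, $\delta$ cannot be replaced by a higher power of $\delta$ in Theorem 3.1.

**(B) Signed projection kernels.** Let $e_1,\dots,e_m$, with $m\le n$, be centered and orthonormal in $L^2(\mu)$, and bounded by a fixed constant. Take $\psi(x,y)=\sum_a\theta_ae_a(x)e_a(y)$ with $\theta_a=\pm1$. Then $\lambda\asymp n^{-1/2}$, and the eigenvalues of $f$ are $\theta_a$ times a common factor of order $m^{-1/2}$. The exact rate, up to logarithms, is
$$
n^{-1/2}+m^{-3/2}\Big|\sum_a\theta_a\Big|+m^{-1}.
$$
Each of the three terms in Theorem 3.2 can therefore dominate.

## 5. Technical results and proofs of main statements

### 5.1. Moments and products of polynomials

A **polynomial** is a bounded function of $X_1,\dots,X_{2n}$, with values in a Euclidean space, whose Hoeffding decomposition $H=\sum_JH_J$ involves only sets with $|J|\le d$. The degree $d$ will always be bounded in terms of $p$. No constant will depend on the dimension of the Euclidean space. Define
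$$
Q_S(H)=\mathbb E\Big[\sum_{J\supset S}|H_J|^2\,\Big|\,X_S\Big],\qquad [\![H]\!]^2=\max_{S\ne\emptyset}\|Q_S(H)\|_\infty,\qquad\|H\|_\sharp=\|H\|_2+[\![H]\!].
$$
Note that $Q_\emptyset(H)=\|H\|_2^2$. If $H=\sum_{|J|=k}w_Jh(X_J)$, with $h$ symmetric and degenerate and $w_J$ deterministic, then
$$
[\![H]\!]\lesssim\operatorname{sec}(h)\max_J|w_J|.\tag{5.1}
$$

The first lemma is a crude form of the moment inequalities of Giné, Latała and Zinn [14].

**Lemma 5.1.** *For $q\ge2$, one has $\|H\|_q\lesssim q^d\|H\|_\sharp$.*

*Proof.* We may take $q=2m$ with $m$ an integer. Let $\xi$ be centered, $\xi'$ an independent copy and $\rho$ an independent random sign. For deterministic $a$,
$$
\|a+\xi\|_q\le\|a+\rho(\xi-\xi')\|_q\le\|a+2\rho\xi\|_q .
$$
Applying this in each variable gives $\|H\|_q\le\|\sum_J2^{|J|}H_J\prod_{j\in J}\rho_j\|_q$. Bonami's inequality bounds the $L^q$ norm of a Rademacher polynomial of degree $d$ by $q^{d/2}$ times its $L^2$ norm. (See [22, Chapters 9–10] for both steps; vector coefficients are covered by Minkowski's inequality.) Hence $\|H\|_q\lesssim q^{d/2}\|\Sigma\|_m^{1/2}$, where $\Sigma=\sum_J|H_J|^2$.

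For every index set $V$ with $|V|\le dm$,
$$
\mathbb E[\Sigma\mid X_V]\le\sum_{S\subset V,\,|S|\le d}Q_S(H)\le(dm+1)^d\|H\|_\sharp^2 .
$$
Expand $\Sigma^{m-1}$ and condition on the variables that occur in each term. This gives $\mathbb E\Sigma^m\le(dm+1)^d\|H\|_\sharp^2\,\mathbb E\Sigma^{m-1}$, and iterating proves the lemma. ∎

Below, $x\cdot y$ denotes any bilinear map with $|x\cdot y|\le|x||y|$. The **pure part** of a product of polynomials is
$$
(A\cdot B)^\circ=\sum_{J,K}\mathbb E_{J\cap K}[A_J\cdot B_K].
$$
The terms with $J\cap K\ne\emptyset$ form its **connected part**, and the others its **disconnected part**.

**Lemma 5.2 (Products).** *Let $(A_\iota)$ and $(B_\iota)$ be finite families of polynomials. Form the vectors $B=(B_\iota)_\iota$, $P=(A_\iota\cdot B_\iota)_\iota$ and $P^\circ=((A_\iota\cdot B_\iota)^\circ)_\iota$. Put $a_0=\max_\iota\|A_\iota\|_\sharp$ and $a_1=\max_\iota[\![A_\iota]\!]$. Then*
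$$
\|P\|_2\lesssim a_0\|B\|_2,\qquad\|P-P^\circ\|_2\lesssim a_1\|B\|_2,\qquad[\![P]\!]\lesssim a_0[\![B]\!]+a_1\|B\|_2 .
$$

*Proof.* Write
$$
A_{\iota,J}\cdot B_{\iota,K}=\sum_{R\subset J\cap K}\partial_R\,\mathbb E_{(J\cap K)\setminus R}[A_{\iota,J}\cdot B_{\iota,K}].
$$
The term indexed by $R$ is degenerate in the variables $(J\triangle K)\cup R$, and the terms with $R=\emptyset$ make up $P^\circ$. So the Hoeffding component of $A_\iota\cdot B_\iota$ at a set $M$ is a sum, over the $O(1)$ partitions $M=J'\sqcup K'\sqcup R$, of terms $\partial_R\Theta$, where
$$
\Theta=\sum_{V:\,V\cap M=\emptyset}\mathbb E_V[A_{\iota,J'\cup R\cup V}\cdot B_{\iota,K'\cup R\cup V}].
$$
The Cauchy–Schwarz inequality gives $|\Theta|^2\le Q_{J'\cup R}(A_\iota)\,Q_{K'\cup R}(B_\iota)$. Jensen's inequality gives $\mathbb E[|\partial_R\Theta|^2\mid X_S]\lesssim\sum_{S'\subset S}\mathbb E[|\Theta|^2\mid X_{S'}]$. Therefore
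$$
\|Q_S(P)\|_\infty\lesssim\Big\|\sum_\iota\ \sum_{J'\sqcup K'\sqcup R\supset S}\mathbb E\big[Q_{J'\cup R}(A_\iota)\,Q_{K'\cup R}(B_\iota)\mid X_S\big]\Big\|_\infty .
$$

Fix $K'$ and $R$, and put $S_1=S\setminus(K'\cup R)$ and $S_2=S\setminus S_1$. Integrate the first factor over $X_{J'\setminus S_1}$ and sum over $J'\supset S_1$. The result is at most $2^dQ_{S_1\cup R}(A_\iota)$. This is always $\lesssim a_0^2$, and it is $\lesssim a_1^2$ if $S_1\cup R\ne\emptyset$. For fixed $S_2$, summing the remaining factor over $\iota,K',R$ gives $\lesssim Q_{S_2}(B)$.

Taking $S=\emptyset$ proves the first bound, and keeping only $R\neq\emptyset$ proves the second. If $S\ne\emptyset$, then either $S_2\ne\emptyset$, or $S_2=\emptyset$ and $S_1\ne\emptyset$. These two cases give the two terms of the third bound. ∎

We also need to keep track of which contractions occur. Call a polynomial **simple**, of **type** $\Phi$ and **size** $z$, if
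$$
H=\sum_{\mathbf i}w(\mathbf i)\Phi(X_{\mathbf i}),\qquad z^2=n^{-d}\sum_{\mathbf i}|w(\mathbf i)|^2 .
$$
Here $\mathbf i$ runs over $d$-tuples of distinct indices, the $w(\mathbf i)$ are deterministic vectors, and $\Phi$ is a real degenerate kernel, not necessarily symmetric. Such a polynomial satisfies $\|H\|_2\lesssim z\|\Phi\|$, and it is centered unless $d=0$.

**Lemma 5.3.** *Let $A,B$ be simple, of types $\Phi,\Psi$ and sizes $z,z'$. The connected part of $A\cdot B$ is a sum of $O(1)$ simple polynomials of size at most $zz'$. Their types are contractions of $\Phi$ and $\Psi$ along at least one variable.*

*Proof.* Let $w,w'$ be the coefficients of $A,B$. Split the double sum according to which positions of $\mathbf i$ and $\mathbf i'$ carry equal indices. A pattern with $r\ge1$ coincidences produces the corresponding contraction, which is degenerate. Its coefficient is $n^{-r}\sum w(\mathbf i)\cdot w'(\mathbf i')$, summed over the $r$ common indices. The size bound follows from the Cauchy–Schwarz inequality. ∎

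### 5.2. Dyadic coordinates

In Sections 5.2–5.5 we assume the hypotheses of Theorem 3.3. We also assume that $n$ is a power of two and that $\varepsilon$ is below a small constant. Put $L=\log(1/\varepsilon)$.

We write $a\lessapprox b$ if $a\le CL^Cb$. For a random variable $\xi$, we write $\xi\prec a$ if $\|\xi\|_q\le C(qL)^Ca$ for all $q\ge2$. This relation is stable under products and conditional expectations. It is also stable under maxima of $O(\varepsilon^{-2})$ variables, as one sees by using moments of order $q+L$. Lemma 5.1 says that $H\prec\|H\|_\sharp$.

By (2.5), we can fix a power of two $m_*\asymp n\varepsilon^2$ with $2p\le m_*\le n/2$. For $m\ge p$ let
$$
b(m)=\frac{\binom mp}{\binom np},\qquad T_m=\frac{W_m}{b(m)}=\sum_k\frac{\binom nk}{\binom mk}M_k(m).
$$
Then $\mathbb ET_mT_{m'}=\sum_k\alpha_k^2\binom nk/\binom{m\vee m'}{k}$. Hence $T_n$ and the variables
$$
\xi_i:=b(i-1)(T_{i-1}-T_i),\qquad m_*<i\le n,
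$$
are mutually orthogonal. The same formula gives
$$
\mathbb E\xi_i^2\asymp\frac{\mathbb EW_{i-1}^2}{i}\asymp\frac{v(i/n)}n,\qquad v(u):=\sum_k\alpha_k^2u^{2p-k-1}.\tag{5.2}
$$
The function $v$ is nondecreasing, and $u^{2p-2}\le v(u)\le u^{p-1}$ on $[0,1]$.

Let $I=(m_0,m_2]\subset(0,n]$ be a dyadic interval of length at least $2m_*$, with midpoint $m_1$. Define
$$
F_I=b(m_1)\big\{(1-\theta)(T_{m_1}-T_{m_2})-\theta(T_{m_0}-T_{m_1})\big\},\qquad\theta=\frac{\operatorname{Var}(T_{m_1}-T_{m_2})}{\operatorname{Var}(T_{m_0}-T_{m_2})}.
$$
If $m_0=0$, we take $\theta=0$ and omit the last term. With $I^*=I\cap(m_2/2,m_2]$, we can write
$$
F_I=\sum_{i\in I^*}w_I(i)\xi_i,\qquad|w_I(i)|\lesssim1 .
$$
Put $\ell_I=|I|/n$ and $u_I=m_2/n$. We add one more index $\mathrm o$, with $F_{\mathrm o}=W_n$ and $\ell_{\mathrm o}=u_{\mathrm o}=1$. There are $O(\varepsilon^{-2})$ indices, on $O(L)$ dyadic levels.

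The variables $F_I$ are mutually orthogonal. Indeed, if $m_0>0$, the choice of $\theta$ makes $F_I$ orthogonal to $T_{m_0}-T_{m_2}$, and a coarser coordinate involves the increments of $T$ in $I$ only through this difference. If $m_0=0$, a coarser coordinate does not involve those increments at all.

Set $s_I=\|F_I\|_2$ and $\beta_I^2=\ell_Iu_I^{p-1}$. By (5.2),
$$
s_I^2\asymp\ell_Iv(u_I),\qquad\sum_Is_I^2\lesssim L,\qquad\beta_I^2\lesssim s_I,\qquad\text{and }\ \beta_I\asymp s_I\ \text{ in case (II)}.\tag{5.3}
$$

The coordinates control the path at the multiples of $m_*$. Iterate the relation
$$
T_{m_1}=F_I/b(m_1)+\theta T_{m_0}+(1-\theta)T_{m_2}.
$$
It expresses $T_m-T_n$ as a combination of the variables $F_I/b(m_1)$ with $m_0<m<m_2$, with coefficients in $[0,1]$. There is at most one such $I$ on each level, and $b(m)\lesssim b(m_1)$. We obtain the deterministic inequality
$$
\max_{m\le n,\ m_*\mid m}|W_m|\lesssim L\max_I|F_I|.\tag{5.4}
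$$
It holds for any sequence vanishing at $0$ in place of $(W_m)$.

Finally, the coefficient of $f_k(X_J)$ in $\xi_i$ is $O(1)$ if $\max J=i$, is $O(1/i)$ if $\max J<i$, and is zero otherwise. Its coefficient in $F_I$ is therefore $O(\mathbf 1\{\max J\in I\}+|I|/m_2)$. The squares of these numbers have a bounded sum on each level. By (5.1),
$$
[\![(F_I)_I]\!]\lessapprox\varepsilon .\tag{5.5}
$$
In particular $F_I\prec s_I+\varepsilon$, so coordinates with $s_I<\varepsilon$ are negligible. **From now on $I$ ranges over the indices with $s_I\ge\varepsilon$**, and $F$ is the vector of these coordinates.

### 5.3. Exchangeable pairs

Write $X=(X_1,\dots,X_n)$. For a pair $e\subset[2n]$, let $\pi_e$ exchange the two corresponding variables, and put $\Delta_eH=H\circ\pi_e-H$. To each index $I$ we attach a set $\mathcal E_I$ of pairs, weights $\omega_e$ and polynomials $G_{I,e}$.

- For a dyadic interval $I$, take the pairs $e=\{j,i\}$ with $j<i$ and $i\in I^*$. Set $\omega_e=1/i$ and $G_{I,e}=w_I(i)W_{i-1}$.
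- For $I=\mathrm o$, take the pairs $e=\{i,n+i\}$ with $i\le n$. Set $\omega_e=1$ and $G_{I,e}=\sum_kM_k(n)/k$.

In both cases,
$$
F_I=-\mathbb E\Big[\sum_{e\in\mathcal E_I}\omega_e\Delta_eG_{I,e}\,\Big|\,X\Big].\tag{5.6}
$$
For $I=\mathrm o$ this follows from the degeneracy of the $f_k$. For the other indices, note that $T_i$ is the average of the $i$ versions of $T_{i-1}$ obtained by leaving out one of $X_1,\dots,X_i$. This gives $\xi_i=-i^{-1}\sum_{j<i}\Delta_{\{j,i\}}W_{i-1}$.

Each $i$ belongs to $O(L)$ sets $I^*$, and $\sum_{m_*<i\le n}1/i\lesssim L$. Hence
$$
\max_j\sum_I\sum_{e\in\mathcal E_I,\ e\ni j}\omega_e\lesssim L^2.\tag{5.7}
$$
Define the vector-valued polynomials
$$
A_I=(\sqrt{\omega_e}\,\Delta_eG_{I,e})_{e\in\mathcal E_I},\qquad\nabla_IH=(\sqrt{\omega_e}\,\Delta_eH)_{e\in\mathcal E_I},\qquad\nabla H=(\nabla_IH)_I .
$$

**Lemma 5.4.**

(a) *Every polynomial satisfies $\|\Delta_eH\|_\sharp\lesssim[\![H]\!]$, $\|\nabla H\|_2\lessapprox\|H\|_2$ and $[\![\nabla H]\!]\lessapprox[\![H]\!]$. If $H$ is simple of size $z$, then $\nabla H$ is simple, of the same type and of size $\lessapprox z$.*

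(b) *Let $P$ be $A_I$ or $\nabla_IF$. Then $[\![P]\!]\lessapprox\varepsilon$ and $\|P\|_\sharp\lessapprox s_I$. Moreover, $P$ is a sum over $k$ of simple polynomials of type $f_k$ and size $\lessapprox\beta_I$.*

*Proof.* (a) The component $(\Delta_eH)_J=H_{\pi_eJ}\circ\pi_e-H_J$ vanishes unless $J$ meets $e$. Thus
$$
\|\Delta_eH\|_2^2\le4\sum_{J\cap e\ne\emptyset}\mathbb E|H_J|^2\le8[\![H]\!]^2.\tag{5.8}
$$
Since also $[\![\Delta_eH]\!]\le2[\![H]\!]$, the first claim follows. Next,
$$
Q_S(\nabla H)\le2\sum_I\sum_{e\in\mathcal E_I}\omega_e\sum_{J\supset S,\ J\cap e\ne\emptyset}\mathbb E\big[|H_J|^2+|H_{\pi_eJ}\circ\pi_e|^2\mid X_S\big].
$$
By (5.7), the first summands contribute $\lesssim L^2Q_S(H)$. If $e\cap S=\emptyset$, the second summands have the same sum over $J$ as the first. The pairs that meet $S$ have total weight $\lesssim L^2$, and for each of them the second summands add up to at most $[\![H]\!]^2$. This proves both bounds on $\nabla H$.

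If $H$ is simple, then $\Delta_eH$ has coefficients $w(\pi_e\mathbf i)-w(\mathbf i)$. These vanish unless $\mathbf i$ meets $e$, so (5.7) gives the size bound.

(b) For $\nabla_IF$, the bound on $[\![\cdot]\!]$ follows from (a) and (5.5). For $A_I$, the coefficient of $f_k(X_J)$ in $\Delta_eG_{I,e}$ is bounded and vanishes unless $J$ meets $e$. So the bound follows from (5.1) and (5.7).

We turn to the $L^2$ norms. For $I=\mathrm o$, they are $\lessapprox1$ by (5.8) and (5.3). Let $I$ be a dyadic interval and $i\in I^*$. By (5.8) and (5.2),
$$
\frac1i\sum_{j<i}\|\Delta_{\{j,i\}}W_{i-1}\|_2^2\lesssim\frac{\mathbb EW_{i-1}^2}i\lesssim\frac{v(i/n)}n .
$$

The exchange $\pi_{\{j,i\}}$ fixes $W_n$ and every $\xi_m$ with $m>i$. Hence $\Delta_{\{j,i\}}F=\Delta_{\{j,i\}}F'$, where $F'=\sum_{m_*<m\le i}\mathbf w_m\xi_m$ for deterministic vectors with $|\mathbf w_m|^2\lesssim L$. We have $\|F'\|_2^2\lesssim L\,i\,v(i/n)/n$, and only the last term of $F'$ depends on $X_i$. By (5.8),
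$$
\frac1i\sum_{j<i}\|\Delta_{\{j,i\}}F\|_2^2\lesssim L\,\mathbb E\xi_i^2+\frac{\|F'\|_2^2}{i}\lesssim L\,\frac{v(i/n)}n .
$$
Summing over $i\in I^*$ gives $\|P\|_2\lessapprox s_I$. Since $s_I\ge\varepsilon$, also $\|P\|_\sharp\lessapprox s_I$.

The same computations apply to the part of $P$ of Hoeffding order $k$, with $\alpha_k^2u^{2p-k-1}$ in place of $v(u)$. That part therefore has $L^2$ norm $\lessapprox\alpha_k\beta_I$. If it is nonzero, it is simple of type $f_k$, and its size is its $L^2$ norm divided by $\|f_k\|\asymp\alpha_k$. ∎

For a polynomial $H$ in $X$, define
$$
\Gamma_IH=\frac12\,\mathbb E\Big[\sum_{e\in\mathcal E_I}\omega_e\,\Delta_eG_{I,e}\,\Delta_eH\,\Big|\,X\Big]=\frac12\,\mathbb E[A_I\cdot\nabla_IH\mid X].
$$
Exchangeability and (5.6) give $\mathbb E\Gamma_IH=\mathbb E[F_IH]$. Let $\mathbf e_I$ be the $I$-th unit vector. Since the coordinates of $F$ are orthogonal, the vector
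$$
\tau_I:=\Gamma_IF-s_I^2\mathbf e_I
$$
is centered. For $t>0$ we also set
$$
a_I(t)=\frac{\sqrt t}{s_I^2+t}\le\min\Big(\frac1{s_I},\frac1{\sqrt t}\Big),\qquad\Gamma^tH=(a_I(t)\Gamma_IH)_I .
$$

**Lemma 5.5.**

(a) *One has $[\![\tau_I]\!]\lessapprox\varepsilon s_I$. Up to an $L^2$ error $\lessapprox\varepsilon s_I$, the vector $\tau_I$ is a sum of $O(1)$ simple polynomials of size $\lessapprox\beta_I^2$, whose types are contractions appearing in (2.2). In particular,*
$$
\|\tau_I\|_\sharp\lessapprox\varepsilon s_I\ \text{ in case (I)},\qquad\|\tau_I\|_\sharp\lessapprox\varepsilon s_I+\sqrt\varepsilon\,s_I^2\ \text{ in case (II)}.\tag{5.9}
$$

(b) *In case (II),*
$$
\|\Gamma^tH\|_2\lessapprox\|H\|_2,\qquad[\![\Gamma^tH]\!]\lessapprox[\![H]\!]+\varepsilon t^{-1/2}\|H\|_2 .
$$
*Suppose also that $H$ is simple, of type $\Phi$ and size $z$. Up to an $L^2$ error $\lessapprox\varepsilon t^{-1/2}\|H\|_2$, the vector $\Gamma^tH$ is a sum of $O(1)$ simple polynomials of size $\lessapprox z$. Their types are contractions of $\Phi$ and $f$ along at least one variable.*

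*Proof.* Conditioning on $X$ deletes the Hoeffding components that contain an index larger than $n$. It preserves simplicity and increases none of the norms or sizes above, so we may ignore it.

Consider first the disconnected part of $A_I\cdot\nabla_IH$. For disjoint $J,K$, a pair $e$ contributes only if it meets both sets, and there are $O(1)$ such pairs. Terms with different unions $J\cup K$ are orthogonal. So, by (5.8), the squared $L^2$ norm of this part is
$$
\lesssim\sum_{e\in\mathcal E_I}\omega_e^2\|\Delta_eG_{I,e}\|_2^2\|\Delta_eH\|_2^2\lesssim\varepsilon^2\|\nabla_IH\|_2^2 .
$$
Together with Lemma 5.2, this shows that $A_I\cdot\nabla_IH$ differs from its connected part by $\lessapprox\varepsilon\|\nabla_IH\|_2$ in $L^2$.

For (a), take $H=F$. Lemmas 5.2 and 5.4(b) give the bounds on $[\![\tau_I]\!]$ and on the error. By Lemma 5.3, the connected part consists of simple polynomials of size $\lessapprox\beta_I^2$ and types $f_k\otimes_rf_l$ with $r\ge1$. Those with $r=k=l$ are constants, and centering removes them. Now (5.9) follows from (5.3).

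For (b), apply Lemma 5.2 to the families $(a_I(t)A_I)_I$ and $(\nabla_IH)_I$. Here $a_0\lessapprox1$ and $a_1\lessapprox\varepsilon/\sqrt t$, so Lemma 5.4(a) gives the two norm bounds. The last claim follows from the estimate on the connected part and Lemma 5.3, because $a_I(t)A_I$ has size $\lessapprox\beta_I/s_I\lesssim1$. ∎

### 5.4. A Stein identity along the heat flow

Let $\mathbf B$ be a standard Brownian motion with the same index set as $F$, independent of the sample. Put
$$
Y_t=F+\mathbf B_t,\qquad R_I(t)=F_I-s_I^2\,\mathbf B_{t,I}/t .
$$
We shall see in Section 5.6 that $\mathbb E[R_I(t)\mid Y_t]$ determines the velocity of a flow that carries $F$ to a Gaussian vector.

**Lemma 5.6.** *For every polynomial $H$ in $X$,*
$$
\mathbb E[HR_I(t)\mid Y_t]=\mathbb E\big[HV_I(t)+\Gamma_IH+\varrho_I(H,t)\mid Y_t\big],\qquad V_I(t)=\frac{\langle\tau_I,\mathbf B_t\rangle}t+\varrho_I(t).\tag{5.10}
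$$
*Here $\varrho_I(t)$ does not depend on $H$, one has $\varrho_I(1,t)=0$, and*
$$
\varrho_I(t)\prec\frac{\varepsilon s_I^2}t,\qquad\big(a_I(t)\varrho_I(H,t)\big)_I\prec\frac{\varepsilon}{\sqrt t}\,\|H\|_\sharp .
$$

*Proof.* Put $N=\mathbf B_t/\sqrt t$, $h_e=\Delta_eF/\sqrt t$ and
$$
\vartheta_e=\tanh\big(\tfrac12\langle h_e,N\rangle-\tfrac14|h_e|^2\big).
$$
Let $\phi$ and $\phi'$ be the Gaussian densities with covariance $t\,\mathrm{Id}$ and means $F$ and $F\circ\pi_e$. Then $1+\vartheta_e$ is the value at $Y_t$ of $2\phi'/(\phi+\phi')$, which is twice Barker's acceptance probability. If $K\circ\pi_e=-K$ and $K,g$ are bounded, then
$$
\mathbb E[K(1+\vartheta_e)g(Y_t)]=\mathbb E\Big[K\int g\,\frac{2\phi\phi'}{\phi+\phi'}\,dy\Big]=0,
$$
because the integral is invariant under $\pi_e$.

Take $K=(H+\frac12\Delta_eH)\Delta_eG_{I,e}$, multiply by $\omega_e$ and sum over $e\in\mathcal E_I$. Using (5.6) and the definitions of $\Gamma_I$ and $\tau_I$, we obtain (5.10) with
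$$
\varrho_I(t)=\sum_e\omega_e\Delta_eG_{I,e}\big(\vartheta_e-\tfrac12\langle h_e,N\rangle\big),\qquad\varrho_I(H,t)=\frac12\sum_e\omega_e\,\Delta_eG_{I,e}\,\Delta_eH\,\vartheta_e .
$$

To bound these terms, note that $\|\Delta_eF\|_\sharp\lessapprox\varepsilon$. Apply Lemma 5.2 to families indexed by $e$, with $\Delta_eF$ as the first factor. With Lemmas 5.1 and 5.4(b), this gives
$$
\Big(\sum_e\omega_e|\Delta_eF|^4\Big)^{1/2}\prec\varepsilon s_I,\qquad\Big(\sum_e\omega_e|\Delta_eF|^2|\Delta_eG_{I,e}|^2\Big)^{1/2}\prec\varepsilon s_I .
$$
We also have the elementary inequalities
$$
\big|\vartheta_e-\tfrac12\langle h_e,N\rangle\big|\le|h_e|^2+\langle h_e,N\rangle^2,\qquad|\vartheta_e|\le|h_e|+|\langle h_e,N\rangle| .
$$
Given the sample, the right-hand sides have $L^q$ norms $\lesssim q|h_e|^2$ and $\lesssim q|h_e|$. By the Minkowski and Cauchy–Schwarz inequalities,
$$
\|\varrho_I(t)\|_q\lesssim\frac qt\,\Big\||A_I|\Big(\sum_e\omega_e|\Delta_eF|^4\Big)^{1/2}\Big\|_q .
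$$
Since $A_I\prec s_I$, this is the first bound.

In the same way, $\zeta_I:=(\sum_e\omega_e|\Delta_eG_{I,e}|^2\vartheta_e^2)^{1/2}\prec\varepsilon s_I/\sqrt t$. Since $|\varrho_I(H,t)|\le\zeta_I|\nabla_IH|$, the vector in the second bound has norm at most $|\nabla H|\max_I(\zeta_I/s_I)$. Lemmas 5.1 and 5.4(a) complete the proof. ∎

### 5.5. Filtering and the main estimate

The upper bounds rest on the following estimate.

**Proposition 5.7.** *For all $I$ and all $t>0$,*
$$
\mathbb E[R_I(t)\mid Y_t]\prec\varepsilon\Big(\frac{s_I}{\sqrt t}+\frac{s_I^2}t\Big).
$$

In case (II), the vector $\tau_I$ may be too large for this to follow directly from (5.10). The next lemma allows us to show that its conditional expectation is much smaller.

**Lemma 5.8.** *Assume (II). Let $H$ be a polynomial in $X$ with $\|H\|_\sharp\lessapprox\sqrt\varepsilon$. For $t\ge\varepsilon/2$ and $q\ge2$,*
$$
\|\mathbb E[H\mid Y_t]\|_q\le|\mathbb EH|+C(qL)^C\Big(\frac\varepsilon{\sqrt t}+\sup_{r\ge t}\big\|\mathbb E[\Gamma^rH\mid Y_r]\big\|_q\Big).
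$$

*Proof.* By time inversion, $y_z=zY_{1/z}$ is a Brownian motion with the bounded random drift $F$. By Bayes' formula, conditioning the sample on this process up to time $z$ is the same as conditioning it on $y_z$. The filtering equation [19, Theorem 8.1] states that
$$
\mathbb E[H\mid y_z]=\mathbb EH+\sum_I\int_0^z\operatorname{Cov}(H,F_I\mid y_w)\,d\hat B_I(w),
$$
where the innovation process $\hat B$ is a standard Brownian motion. Apply the Burkholder–Davis–Gundy inequality in Euclidean space, whose constant is $O(q)$ in every dimension, and then Minkowski's inequality. With $r=1/w$, we get
$$
\|\mathbb E[H\mid Y_t]-\mathbb EH\|_q^2\lesssim q^2\int_t^\infty\|K_r\|_q^2\,\frac{dr}r,\qquad K_r:=r^{-1/2}\big(\operatorname{Cov}(H,F_I\mid Y_r)\big)_I .
$$
Since $F\prec1$, we have $K_r\prec\sqrt{\varepsilon/r}$. The range $r\ge t/\varepsilon$ thus contributes at most $C(qL)^C\varepsilon^2/t$. The remaining range has measure $L$ under $dr/r$. It is therefore enough to prove that
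$$
K_r-\mathbb E[\Gamma^rH\mid Y_r]\prec\varepsilon/\sqrt r,\qquad r\ge\varepsilon/2.\tag{5.11}
$$

Since $R_I(r)=(1+s_I^2/r)F_I-s_I^2Y_{r,I}/r$, the $I$-th entry of $K_r$ is $a_I(r)\operatorname{Cov}(H,R_I(r)\mid Y_r)$. Apply (5.10) to $H$ and to the constant $1$. The left-hand side of (5.11) then has entries
$$
\operatorname{Cov}\big(H,a_I(r)V_I(r)\mid Y_r\big)+\mathbb E\big[a_I(r)\varrho_I(H,r)\mid Y_r\big].
$$
Lemma 5.6 bounds the vector of second terms. For the first terms, (5.9) and $r\ge\varepsilon/2$ give
$$
V_I(r)\prec\frac{\varepsilon s_I+\sqrt\varepsilon\,s_I^2}{\sqrt r},\qquad\text{hence}\qquad a_I(r)V_I(r)\prec s_I\Big(\frac\varepsilon r+\sqrt{\frac\varepsilon r}\Big)\lesssim s_I\sqrt{\frac\varepsilon r}.
$$
Since $\sum_Is_I^2\lesssim L$, the vector $(a_I(r)V_I(r))_I$ is $\prec\sqrt{\varepsilon/r}$. As $H\prec\sqrt\varepsilon$, this proves (5.11). ∎

*Proof of Proposition 5.7.* By (5.10) with $H=1$, it suffices to bound $\mathbb E[\langle\tau_I,\mathbf B_t\rangle/t\mid Y_t]$. This variable is $\prec\|\tau_I\|_\sharp/\sqrt t$. By (5.9), this settles case (I). It also settles case (II) when $t\le\varepsilon$ or $s_I\le\sqrt\varepsilon$. So assume (II), with $t>\varepsilon$ and $s_I>\sqrt\varepsilon$.

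*Step 1: reduction to a conditional expectation.* We have $\mathbb E[\mathbf B_t-\mathbf B_{t/2}\mid X,\mathbf B_t]=\mathbf B_t/2$, and the increment $\mathbf B_t-\mathbf B_{t/2}$ is independent of $(X,Y_{t/2})$. Hence
$$
\mathbb E[\langle\tau_I,\mathbf B_t\rangle\mid Y_t]=2\,\mathbb E\big[\langle\mathbb E[\tau_I\mid Y_{t/2}],\,\mathbf B_t-\mathbf B_{t/2}\rangle\mid Y_t\big].
$$
The $L^q$ norm of this variable is $\lesssim\sqrt{qt}\,\|\mathbb E[\tau_I\mid Y_{t/2}]\|_q$. Put
$$
H_2=\tau_I/s_I^2,\qquad\eta=\varepsilon/s_I+\varepsilon/\sqrt t,
$$
so that $\varepsilon\lesssim\eta\lesssim\sqrt\varepsilon$. It remains to prove that
$$
\mathbb E[H_2\mid Y_{t/2}]\prec\eta .\tag{5.12}
$$

*Step 2: two applications of $\Gamma$.* For $r'\ge r\ge t/2$, let $H_3=\Gamma^rH_2$ and $H_4=\Gamma^{r'}H_3$. Lemma 5.5 gives, for $j=2,3,4$ and uniformly in $r,r'$,
$$
[\![H_j]\!]\lessapprox\eta,\qquad\|H_j\|_\sharp\lessapprox\sqrt\varepsilon .
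$$
It also shows that, up to an $L^2$ error $\lessapprox\eta$, each $H_j$ is a sum of $O(1)$ simple polynomials of size $\lessapprox1$. Their types are iterated contractions of $j$ copies of $f$, in which each integrated variable belongs to exactly two copies. Join two copies by an edge when they share a variable. The resulting graph is connected, because each new copy is contracted along at least one variable.

*Step 3: three copies.* A contraction of three copies with no free variable must have $p/2$ variables between each pair of copies. It therefore equals $\kappa$. All other simple terms of $H_3$ are centered, so
$$
|\mathbb EH_3|\lessapprox|\kappa|+\eta\lesssim\eta .
$$

*Step 4: four copies.* We claim that a connected contraction of four copies has norm at most $\delta^2$; estimates of this kind appear in [4]. By connectedness, adjacent copies share between $1$ and $p-1$ variables. A connected graph on four vertices either has a perfect matching or is a star.

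- If there is a perfect matching, contract each matched pair first. This gives two kernels of norm at most $\delta$, and their contraction has norm at most $\delta^2$.
- If the graph is a star, contract the center with one leaf. This gives a kernel of norm at most $\delta$. Each of the other two leaves acts on it as an operator from $L^2(\nu^k)$ to $L^2(\nu^{p-k})$, for some $1\le k<p$. That operator has norm at most $\|f\otimes_kf\|^{1/2}\le\delta^{1/2}$.

This proves the claim. It follows that $\|H_4\|_\sharp\lessapprox\delta^2+\eta\lesssim\eta$, and so $H_4\prec\eta$.

*Step 5: conclusion.* By Steps 3 and 4, Lemma 5.8 applied to $H_3$ gives $\mathbb E[H_3\mid Y_r]\prec\eta$, uniformly in $r\ge t/2$. Since $\mathbb EH_2=0$, Lemma 5.8 applied to $H_2$ then gives (5.12). ∎

### 5.6. Proof of Theorem 3.3

If $\varepsilon\ge c$, any coupling works, by (2.1), Doob's inequality and Lemma 5.1. So let $\varepsilon$ be small.

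*Step 1: discretization.* The Gaussian sequence
$$
Z_m=\sum_k\alpha_kc_k(m)B_k\Big(\tbinom mk\big/\tbinom nk\Big)
$$
has the same covariance as $(W_m)$. The weights and times in $Z_{\lfloor nt\rfloor}$ differ from those in $Z(t)$ by $O(1/n)=O(\varepsilon^2)$. The maximal oscillation of a Brownian motion over subintervals of $[0,1]$ of length $O(\varepsilon^2)$ is $\prec\varepsilon$. So it suffices to couple $(W_m)_{m\le n}$ with $(Z_m)_{m\le n}$.

For this purpose we may enlarge $n$ to the next power of two. Doing so multiplies $(W_m)$, $\nu$ and each $f_k$ by constants of order one, so the hypotheses hold with $C\varepsilon$ in place of $\varepsilon$.

Over a block of $m_*$ consecutive indices, the increment of $M_k$ has $\|\cdot\|_\sharp$ norm $\lesssim\varepsilon$. By Doob's inequality, Lemma 5.1 and (2.1), the maximal oscillation of $(W_m)$ over the $O(\varepsilon^{-2})$ blocks is $\prec\varepsilon$. The same holds for $(Z_m)$.

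The dyadic coordinates of $(Z_m)$ are independent centered Gaussian variables with variances $s_I^2$. For both sequences, the coordinates with $s_I<\varepsilon$ are $\prec\varepsilon$. By (5.4), it is therefore enough to couple $F$ with a standard Gaussian vector $N'$ so that
$$
F_I-s_IN_I'\prec\varepsilon\qquad\text{for every }I.\tag{5.13}
$$

*Step 2: transport.* Let $N$ be a standard Gaussian vector independent of $F$, and put
$$
\tilde Y_{t,I}=\frac{s_I(F_I+\sqrt t\,N_I)}{\sqrt{s_I^2+t}},\qquad\text{so that}\qquad\frac d{dt}\tilde Y_{t,I}=-\frac{s_I}{2(s_I^2+t)^{3/2}}\Big(F_I-\frac{s_I^2N_I}{\sqrt t}\Big).
$$
In the variable $z=t^{-1/2}\in[0,1/\varepsilon]$, this path is smooth and its derivative is bounded in $L^2$. At $z=0$ it equals $(s_IN_I)_I$. Its marginal laws solve the continuity equation, with velocity field given by the conditional expectation of the derivative given the position.

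We use the superposition principle [1, Theorem 8.2.1]. It states that a weakly continuous solution of the continuity equation, with a square-integrable velocity field, is the family of marginals of a random integral curve of that field. The two endpoints of this curve couple $\tilde Y_{\varepsilon^2}$ with $(s_IN'_I)_I$, for a standard Gaussian vector $N'$. By Minkowski's inequality,
$$
\|\tilde Y_{\varepsilon^2,I}-s_IN'_I\|_q\le\int_{\varepsilon^2}^\infty\frac{s_I}{2(s_I^2+t)^{3/2}}\,\big\|\mathbb E[R_I(t)\mid Y_t]\big\|_q\,dt .
$$
By Proposition 5.7 and the substitution $t=s_I^2x$, the right-hand side is at most
$$
C(qL)^C\varepsilon\int_{\varepsilon^2/s_I^2}^\infty\frac{x^{-1/2}+x^{-1}}{(1+x)^{3/2}}\,dx\lesssim(qL)^CL\,\varepsilon .
$$
Finally, $|F_I-\tilde Y_{\varepsilon^2,I}|\le(\varepsilon/s_I)|F_I|+\varepsilon|N_I|\prec\varepsilon$. Gluing the two couplings along $\tilde Y_{\varepsilon^2}$ gives (5.13). ∎

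### 5.7. Proofs of Theorems 3.1 and 3.2

#### 5.7.1. Upper bounds

We truncate according to the size of the sections, in the spirit of Latała and Zinn [16]. Let $D_k$ be the set of $x\in E^k$ such that $f_k^{[|S|]}(x_S)\le2\lambda$ for every nonempty $S\subset[k]$. Put $g_k=\Pi(f_k\mathbf 1_{D_k})$.

A section of $f_k\mathbf 1_{D_k}$ either vanishes or has norm at most $2\lambda$. By (2.3), $\|f_k\mathbf 1_{D_k^c}\|\lesssim\lambda$. Using (2.4), we get
$$
\operatorname{sec}(g_k)\lesssim\lambda,\qquad\|f_k-g_k\|\lesssim\lambda .\tag{5.14}
$$

Replacing $f_k$ by $g_k$ in (2.1) gives another centered $U$-process of order $p$, which is degenerate if $\psi$ is. By Doob's inequality, it is within $O(\lambda)$ of $W$ in the distance $\mathcal W$. Since $\mathcal W(W,Z)\lesssim1$ always holds, we may assume that $\lambda$ is small.

The new process has variance $1+O(\lambda)$ at time one. After normalization, its parameters $\alpha_k,\delta,\kappa$ differ from the original ones by $O(\lambda)$. In particular, its Gaussian approximation is within $O(\lambda)$ of $Z$. Theorem 3.3, applied with $C\varepsilon$ in place of $\varepsilon$ and $q=2$, gives both upper bounds. ∎

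#### 5.7.2. The lower bound by $\lambda$

Since $Z$ is continuous, $\mathcal J\le2\mathcal W(W,Z)$. Also $\mathcal J\ge1/n$, so all the lower bounds are trivial when $n<4p$. Let $n\ge4p$. We show that $\lambda\lesssim\mathcal J$.

Fix $1\le r\le k\le p$ and $a>0$. Let $O_{k,r}$ be the set of $x\in E^r$ such that $f_k^{[r]}(x)>a$, while $f_k^{[|S|]}(x_S)\le a$ for every nonempty proper subset $S$ of $[r]$. Put
$$
h=f_k^{[r]}\mathbf 1_{O_{k,r}},\qquad\Lambda=\|h\|^2,\qquad\varphi=\Pi\big(f_k\mathbf 1_{O_{k,r}\times E^{k-r}}\big).
$$
Then $\langle f_k,\varphi\rangle=\Lambda$. For $J\subset(n/2,n]$ with $|J|=r$, let $V_J=\sum_K\varphi(X_J,X_K)$, where $K$ runs over the subsets of $(0,n/2]$ of size $k-r$.

The kernel $\varphi$ is degenerate, and $c_k(i)\gtrsim1$ for $i>n/2$. Hence (2.1) gives
$$
\Lambda\lesssim\sum_J\mathbb E\big[(W_{\max J}-W_{\max J-1})V_J\big]\le\mathcal J\,\Big\|\sum_J|V_J|\Big\|_2 .\tag{5.15}
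$$
Given the second half of the sample, the $L^2$ norm of $V_J$ is at most
$$
\|\varphi(X_J,\cdot)\|\le\bar h(X_J):=\sum_{S\subset J}\mathbb E_Sh(X_J).
$$
Apply the conditional Minkowski inequality, and expand the square according to the overlap of the two index sets. Since each $\mathbb E_S$ is an $L^2$ contraction, we obtain
$$
\Big\|\sum_J|V_J|\Big\|_2\le\Big\|\sum_J\bar h(X_J)\Big\|_2\lesssim\sum_{j=0}^r\|h_j\|,\qquad h_j(x):=\int h(x,y)\,\nu^{r-j}(dy),\quad x\in E^j .
$$

Since $h\le h^2/a$, we have $h_0\le\Lambda/a$. Also $\|h_r\|^2=\Lambda$. For $0<j<r$, we have $h_j\le(f_k^{[j]})^2/a$, and $h_j$ vanishes where $f_k^{[j]}>a$. Thus $h_j\le a$, and $\|h_j\|^2\le ah_0\le\Lambda$. Inequality (5.15) now reads
$$
\Lambda\le C_0\,\mathcal J\big(\Lambda/a+\sqrt\Lambda\big),
$$
where $C_0$ depends only on $p$. Choosing $a=2C_0\mathcal J$ gives $\Lambda\lesssim\mathcal J^2$ for all $k$ and $r$.

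Every tuple whose section norm exceeds $a$ contains a sub-tuple that lies in one of the sets $O_{k,r}$. So the sum in (2.3) is $\lesssim\mathcal J^2$ at this value of $a$. That sum is nonincreasing in $a$, and therefore $\lambda\lesssim\mathcal J$. This completes the proof of Theorem 3.1. ∎

#### 5.7.3. The lower bound by $|\kappa|+\delta^2$

Let $\psi$ be degenerate, and write $w=\mathcal W(W,Z)$. We know that $\lambda\lesssim w$. Take $g=g_p$ from (5.14), and put
$$
V=\sum_{J\subset[n],\,|J|=p}g(X_J).
$$
Then $V$ can be coupled with a standard normal variable with $L^2$ error $O(w)$. By Lemma 5.1, $\|V\|_6\lesssim1$. The Cauchy–Schwarz inequality now gives
$$
|\mathbb EV^3|+\big|\mathbb EV^4-3(\mathbb EV^2)^2\big|\lesssim w .\tag{5.16}
$$

By Lemma 5.2, $V^2$ differs by $O(\lambda)$ in $L^2$ from its pure part
$$
\sum_{r=0}^pn^{-r}\binom{n-2p+2r}r\binom{2p-2r}{p-r}\sum_{M\subset[n],\,|M|=2p-2r}(g\,\tilde\otimes_r\,g)(X_M),
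$$
where the tilde denotes symmetrization. Let $\mathcal I_d$ be the multiple Wiener–Itô integral of order $d$ over $L^2(\nu)$, and let $V'=\mathcal I_p(g)/p!$. The product formula [20, Theorem 2.7.10] reads
$$
V'^2=\sum_{r=0}^p\frac1{r!}\binom{2p-2r}{p-r}\frac{\mathcal I_{2p-2r}(g\,\tilde\otimes_r\,g)}{(2p-2r)!}.
$$
The coefficients in the two expansions agree up to $O(1/n)$. So do the isometry constants $\binom ndn^{-d}$ and $1/d!$. Hence the moments of $V$ and $V'$ of orders two, three and four agree up to $O(\lambda)$, and (5.16) also holds for $V'$.

The product formula shows that $\mathbb EV'^3$ is a positive constant times $\langle g\otimes_{p/2}g,g\rangle$ when $p$ is even. The Nualart–Peccati identity [20, Lemma 5.2.4] gives
$$
\mathbb EV'^4-3(\mathbb EV'^2)^2\ge\frac1{p!^2}\sum_{r=1}^{p-1}\binom pr^2\|g\otimes_rg\|^2 .
$$
Replacing $g$ by $f$ changes these contractions by $O(\lambda)$. We conclude that $|\kappa|+\delta^2\lesssim w$, which completes the proof of Theorem 3.2. ∎
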